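\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\E{\mathbb{E}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}

\begin{document}

\title{Holomorphic annuli with boundary near a totally real manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract. Let $M$ be a closed totally real submanifold of dimension $n$ in
$\C^n$. We prove that some point outside $M$ lies on holomorphic annuli whose
entire boundaries are arbitrarily close to $M$. Discs do not suffice in
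general. The proof rests on a closing lemma: the cluster set of a bounded
holomorphic disc at a boundary point is a limit of holomorphic annuli with
boundaries near the two one-sided boundary cluster sets.

\bigskip
R\'esum\'e. Soit $M$ une sous-vari\'et\'e totalement r\'eelle, compacte sans
bord, de dimension $n$ dans $\C^n$. Nous montrons que par un certain point
ext\'erieur \`a $M$ passent des anneaux holomorphes dont tout le bord est
arbitrairement proche de $M$. Les disques ne suffisent pas en g\'en\'eral. La
preuve repose sur un lemme de fermeture pour les disques holomorphes born\'es.

\section{Introduction}

Does a closed totally real submanifold of maximal dimension in $\C^n$ always
carry the boundary of a compact Riemann surface? For tori in $\C^2$ this
question is stated by J.~Duval and D.~Gayet \cite{du-ga}. We answer it, in
every dimension, when the boundary may lie in an arbitrarily small
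neighborhood of the manifold. By a {\it holomorphic annulus} we mean a map
$f:A\to\C^n$ holomorphic near a compact annulus
$A=\{r_1\le|\zeta|\le r_2\}$, $0<r_1<r_2$.

\begin{theorem}\label{main}
Let $M$ be a compact $C^\infty$ totally real submanifold of $\C^n$, without
boundary and of real dimension $n$. Then there is a point
$p\in\C^n\setminus M$ such that for every neighborhood $\Omega$ of $M$ one can
find a holomorphic annulus $f:A\to\C^n$ satisfying
\begin{itemize}
\item[(i)] $p\in f(A)$,
\item[(ii)] $f(\partial A)\subset\Omega$.
\end{itemize}
\end{theorem}

The point $p$ is independent of $\Omega$, and (ii) concerns the whole
boundary. The topological type is the simplest possible, because the statement
is false for discs (Proposition \ref{nodiscs}). We do not obtain a boundary
lying exactly on $M$, and that form of the question is not settled here.

H.~Alexander \cite{al1} attached to $M$ a bounded holomorphic disc with one
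singular boundary point. We derive Theorem \ref{main} from his result and from
a general property of boundary singularities. Let $u$ be a bounded holomorphic
map from the upper half-plane $\HH$ to $\C^n$. For $x\in\R\cup\{\infty\}$
denote by $C(u,x)$ the set of all limits of sequences $u(z_k)$ with $z_k\to x$,
and put
$$X=C(u,\infty),\qquad
X_\pm=\bigcap_{R>0}\ \overline{\bigcup_{\pm x>R}C(u,x)}.$$

\begin{theorem}\label{closing}
For every $\varepsilon>0$ there is a holomorphic annulus $f:A\to\C^n$ such that
\begin{itemize}
\item[(i)] the Hausdorff distance between $f(A)$ and $X$ is less than
$\varepsilon$,
\item[(ii)] $f$ maps one boundary circle of $A$ into the
$\varepsilon$-neighborhood of $X_-$ and the other into the
$\varepsilon$-neighborhood of $X_+$.
\end{itemize}
\end{theorem}

No assumption is made on the area of $u$ or on its boundary values. The
annulus is obtained by cutting $\HH$ along two distant semicircles, gluing
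them together and solving a $\overline\partial$-equation. The difficulty is
that $u$ must be matched along the whole semicircles, while a normal family
argument gives no information near their ends. In Section 2 we find
semicircles along which $u$ is almost constant except at a bounded number of
places. Section 3 contains a $\overline\partial$-estimate which is insensitive
to the distances between these places. Theorem \ref{closing} is proved in
Section 4 and Theorem \ref{main} in Section 5. Earlier work is discussed in
Section 6.

Throughout, $\D$ is the unit disc, $dm$ is the area measure, and $C$ stands for
absolute constants whose value may change from line to line.

\section{Cross-cuts with few jumps: a martingale estimate}

\subsection{Cross-cuts of the half-plane.}
We write $s=t+iy$ and $P_r=\{s\in\C:|y|<r\}$. The function $\tanh(s/2)$ maps
$P_{\pi/2}$ conformally onto $\D$. The M\"obius map $\kappa(w)=(w+i)/(1+iw)$
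takes $\D$ onto $\HH$ and sends $1,-1,-i,i$ to $1,-1,0,\infty$. For $R>0$ and
$|\theta|\le\pi/4$ we get a conformal map
$$\varphi=\varphi_{R,\theta}:P_{\pi/2}\to\HH,\qquad
\varphi(s)=R\,\kappa\big(e^{i\theta}\tanh(s/2)\big).$$
The curve $\varphi(\R)$ is a semicircle running from a point of the negative
real axis to a point of the positive real axis. The half-strip $\{y>0\}$
corresponds to its unbounded side.

The closure of the image of $P_1$ under $\tanh(s/2)$ meets $\partial\D$ only at
$\pm1$. Hence there is an absolute constant $a_0\in(0,1)$ with
\begin{equation}\label{size}
a_0R<|\varphi(s)|<R/a_0\qquad\mbox{for }|y|\le1 .
\end{equation}
Since the points $\pm ie^{-i\theta}$ stay away from $\pm1$, we also have,
uniformly in $\theta$,
\begin{equation}\label{decay}
\cos\big(\Im\varphi^{-1}(z)\big)\to0\qquad\mbox{as }|z|/R\to0
\mbox{ or }|z|/R\to\infty .
\end{equation}

\subsection{Counting jumps.}
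For $m\in\Z$ let $Q_m=\{m\le t\le m+1,\ |y|\le1\}$.

\begin{definition}
Let $g:P_{\pi/2}\to\C^n$ be a map and $\eta>0$. A set $E\subset\Z$ is an
{\it $\eta$-jump set} of $g$ if
\begin{equation}\label{quiet}
\diam g\Big(\bigcup_{m\in J}Q_m\Big)\le\eta
\end{equation}
for every finite or infinite interval $J$ of integers which does not meet $E$.
\end{definition}

The next lemma is a jump inequality of the kind introduced by D.~L\'epingle
\cite{le}. Its proof follows the usual comparison with a martingale through a
square function, see \cite{jo-se-wr}.

\begin{lemma}\label{jumps}
Let $v:\D\to\C^n$ be holomorphic with $|v|\le1$, and let $0<\eta<1$. Then for
some $\theta\in[-\pi/4,\pi/4]$ the map
$g_\theta(s)=v(e^{i\theta}\tanh(s/2))$ has a non-empty $\eta$-jump set with at
most $C\eta^{-2}$ elements.
\end{lemma}

\noindent{\it Proof.} Write $v(w)=\sum v_jw^j$, so that $\sum|v_j|^2\le1$.

{\it Step 1: oscillation on a single rectangle.} Put
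$d_m(\theta)=\diam g_\theta(Q_m)$. By the mean value inequality,
$d_m(\theta)^2$ is at most $C$ times the integral of $|g_\theta'|^2$ over
$\{m-1\le t\le m+2,\ |y|\le3/2\}$. The image of $P_{3/2}$ under $\tanh(s/2)$ is
a lens with vertices $\pm1$ whose sides are not tangent to $\partial\D$. It
meets the circle $\{|w|=r\}$ in a set of angular measure at most $C(1-r)$. So
Parseval's formula gives
\begin{equation}\label{area}
\int_0^{2\pi}\sum_m d_m(\theta)^2\,\frac{d\theta}{2\pi}
\le C\sum_{j\ge1}|v_j|^2j^2\int_0^1r^{2j-1}(1-r)\,dr\le C .
\end{equation}

{\it Step 2: comparison with a martingale.} Put $r_m=\tanh(m/2)$ for $m\ge0$.
Consider a Brownian motion starting at $0$. Let $r_me^{i\Theta_m}$ be the point
where it first meets $\{|w|=r_m\}$, and let $e^{i\Theta}$ be the point where it
first meets $\partial\D$. Then $Y_m=v(r_me^{i\Theta_m})$ is a martingale with
$|Y_m|\le1$ and $Y_0=v(0)$. The angle $\Theta$ is uniformly distributed.

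For $m\ge1$ the angle $\Theta_m$ is also uniformly distributed. By the strong
Markov property and rotation invariance, $\Theta-\Theta_m$ is independent of
$\Theta_m$ modulo $2\pi$, and its law is given by the Poisson kernel:
$\E\,e^{ij(\Theta-\Theta_m)}=r_m^j$ for $j\ge0$. Since
$g_\Theta(m)=v(r_me^{i\Theta})$, we obtain
$$\E\,|Y_m-g_\Theta(m)|^2=2\sum_{j\ge1}|v_j|^2r_m^{2j}(1-r_m^j).$$
From $e^{-m}\le1-r_m\le2e^{-m}$ we get
$r_m^{2j}(1-r_m^j)\le2je^{-m}\exp(-2je^{-m})$. The sum of the last expression
over $m$ is bounded independently of $j$. Therefore
\begin{equation}\label{square}
\E\sum_{m\ge0}|Y_m-g_\Theta(m)|^2\le C .
\end{equation}

{\it Step 3: stopping times.} Let $\tau_0=0$, and let $\tau_{k+1}$ be the first
$m>\tau_k$ with $|Y_m-Y_{\tau_k}|>\eta/8$, or $\infty$ if there is none. Set
$Y_\infty=\lim Y_m$. The increments $Y_{\tau_{k+1}}-Y_{\tau_k}$ are orthogonal,
so the sum of their mean squares is at most $1$. Hence the expected number of
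finite $\tau_k$ is at most $1+64\eta^{-2}$.

Let $E_+$ consist of the finite $\tau_k$ and of all $m\ge0$ such that
$d_m(\Theta)>\eta/8$ or $|Y_m-g_\Theta(m)|>\eta/8$. By (\ref{area}) and
(\ref{square}), the expected cardinality of $E_+$ is at most $C\eta^{-2}$. An
interval $J$ of non-negative integers which misses $E_+$ lies between some
$\tau_k$ and $\tau_{k+1}$. All values of $g_\Theta$ on $\bigcup_{m\in J}Q_m$ are
then within $3\eta/8$ of $Y_{\tau_k}$, and (\ref{quiet}) holds.

Denote by $N(\theta)\le\infty$ the least cardinality of a set of non-negative
integers containing $0$ such that $g_\theta$ satisfies (\ref{quiet}) on all
intervals of non-negative integers missing this set. For a fixed finite set
this condition is closed in $\theta$, so $N$ is measurable. We have shown that
its mean value is at most $C\eta^{-2}$. Thus
$N(\theta)+N(\theta+\pi)\le C\eta^{-2}$ for some $\theta\in[-\pi/4,\pi/4]$. Let
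$E'$ and $E''$ realize these two numbers. Since $g_\theta(-s)=g_{\theta+\pi}(s)$
and $-Q_m=Q_{-m-1}$, the set $E'\cup\{-m-1:m\in E''\}$ is an $\eta$-jump set of
$g_\theta$. Q.E.D.

\subsection{Matching two cross-cuts.}
As the number of jumps is bounded, a normal family argument can be applied
near each of them separately.

\begin{lemma}\label{match}
Let $u:\HH\to\C^n$ be holomorphic with $|u|\le1$, and let $0<\eta<1$. There
exist integers $q,L\ge1$, maps $\varphi_k=\varphi_{R_k,\theta_k}$ with
$R_k\to\infty$, and integers $c^k_1<\dots<c^k_q$ with $c^k_{j+1}-c^k_j>2L+4$,
such that the maps $g_k=u\circ\varphi_k$ have the following properties:
\begin{itemize}
\item[(i)] each of the $q+1$ connected components of
$$\{|y|\le1,\ |t-c^k_j|\ge L\mbox{ for all }j\}$$
is mapped by $g_k$ onto a set of diameter at most $\eta$;
\item[(ii)] for all $k,l,j$, and for $|t|\le L+2$, $|y|\le1$, one has
$$|g_k(c^k_j+s)-g_l(c^l_j+s)|\le\eta .$$
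\end{itemize}
\end{lemma}

\noindent{\it Proof.} Take any sequence $R_k\to\infty$ and apply Lemma
\ref{jumps} to $v(w)=u(R_k\kappa(w))$. This gives $\theta_k$ and non-empty
$\eta$-jump sets $E_k$ of $g_k$ of bounded cardinality. After extracting a
subsequence, the cardinality is constant, and each difference between
consecutive elements of $E_k$ is either independent of $k$ or tends to infinity.

The differences of the second kind divide $E_k$ into $q$ groups. Let $c^k_j$ be
the least element of the $j$-th group. For some $L$ independent of $k$, this
group is contained in $[c^k_j,c^k_j+L-1]$, which gives (i). By Montel's theorem
we may also assume that each of the $q$ sequences $g_k(c^k_j+\cdot)$ converges
uniformly on compact subsets of $P_{\pi/2}$. Discarding finitely many terms, we
obtain (ii) and the inequalities $c^k_{j+1}-c^k_j>2L+4$. Q.E.D.

\section{Bounded solutions of the $\overline\partial$-equation}

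The differences $c^k_{j+1}-c^k_j$ need not be comparable for two values of $k$,
so the gluing will have uncontrolled distortion. For this reason we need an
estimate which involves the surface only through a bounded superharmonic
function.

\subsection{The disc: Jones's formula.}
Let $\rho(z,w)=|z-w|/|1-\overline wz|$ be the pseudohyperbolic distance in $\D$.
The following lemma is a form of the theorem of P.~Jones \cite{jo}. We give the
argument because we need the bound inside the disc and not only on the circle.

\begin{lemma}\label{jones}
Let $a:\D\to\C^n$ be a smooth map and $\eta>0$. Suppose that for all $z\in\D$
\begin{equation}\label{carleson}
(1-|z|^2)|a(z)|\le\eta,\qquad
\int_\D\frac{1-|z|^2}{|1-\overline wz|^2}\,|a(w)|\,dm(w)\le\eta .
\end{equation}
Then the equation $\partial b/\partial\overline z=a$ has a smooth solution on
$\D$ with $|b|\le C\eta$.
\end{lemma}

\noindent{\it Proof.} Multiplication by a cut-off function preserves
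(\ref{carleson}). By Montel's theorem it is therefore enough to treat the case
where $a$ has compact support. Put $d\sigma=\eta^{-1}|a|\,dm$ and
$$k(w,z)=\frac{1+\overline wz}{1-\overline wz},\qquad
H(r,z)=\int_{|w|\ge r}k(w,z)\,d\sigma(w).$$
We have $\Re k(w,z)=(1-|w|^2|z|^2)/|1-\overline wz|^2>0$. For $|w|\ge|z|$ the
numerator is at most $2(1-|z|^2)$, so that $\Re H(|z|,z)\le2$. Define
$$b(z)=\frac1\pi\int_\D\frac{1-|w|^2}{1-\overline wz}\,
e^{H(|w|,w)-H(|w|,z)}\,\frac{a(w)}{z-w}\,dm(w).$$
The factor in front of $a(w)/(z-w)$ is holomorphic in $z$ and equals $1$ at
$z=w$. Hence $\partial b/\partial\overline z=a$.

On the set $\{w:\rho(z,w)<1/2\}$ one has $|z-w|<2(1-|z|)$. By the first
inequality in (\ref{carleson}), the integrand is at most
$e^2\eta(1-|z|)^{-1}|z-w|^{-1}$ in norm. So this set contributes at most
$4e^2\eta$ to $|b(z)|$.

On the complementary set one has $|z-w|\ge|1-\overline wz|/2$, and the
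contribution is at most
$$\frac{2e^2\eta}{\pi}\int_\D e^{-\Re H(|w|,z)}\,\Re k(w,z)\,d\sigma(w).$$
In terms of the non-negative decreasing function $G(r)=\Re H(r,z)$, the last
integral equals $-\int_0^1e^{-G}G'\,dr\le1$. Q.E.D.

\subsection{Doubly connected surfaces.}
The Riesz measure of a superharmonic function $W$ is
$\nu=-(2\pi)^{-1}\Delta W$. It does not depend on the choice of a holomorphic
coordinate.

\begin{proposition}\label{dbar}
Let $S$ be a Riemann surface with infinite cyclic fundamental group, and let
$W:S\to[0,1]$ be a non-constant continuous superharmonic function with Riesz
measure $\nu$. Let $\alpha$ be a smooth $\C^n$-valued $(0,1)$-form on $S$, and
let $c,\eta>0$. Suppose that every point of the support of $\alpha$ is the
center $\iota(0)$ of an injective holomorphic map $\iota:\D\to S$ such that
\begin{itemize}
\item[(i)] the coefficient of $\iota^*\alpha$ at $0$ has norm at most $\eta$,
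\item[(ii)] $\nu\big(\iota(\frac34\D)\big)\ge c$.
\end{itemize}
Then $\overline\partial b=\alpha$ has a smooth solution on $S$ with
$|b|\le K\eta$, where $K$ depends only on $c$.
\end{proposition}

\noindent{\it Proof.} The plane carries no non-constant bounded superharmonic
function, so the universal cover of $S$ is $\D$. We lift $W$, $\nu$, the maps
$\iota$ and the form $\alpha=a\,d\overline z$ to the cover and keep the same
notation. The Riesz decomposition theorem gives
\begin{equation}\label{riesz}
\int_\D\log\frac1{\rho(z,\zeta)}\,d\nu(\zeta)\le W(z)\le1,\qquad z\in\D .
\end{equation}
Below $K_1,K_2,K_3$ depend only on $c$.

Let $w=\iota(0)$ be a point of the support of $a$, and put
$d=|\iota'(0)|/(1-|w|^2)$. Apply Koebe's growth theorem to the univalent
function $(\iota-w)/(1-\overline w\iota)$. It shows that $\rho(w,\cdot)\le12d$ on
$\iota(\frac34\D)$. Then (ii) and (\ref{riesz}) imply $c\log(1/(12d))\le1$, so
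$d$ is bounded below in terms of $c$. Since $|a(w)||\iota'(0)|\le\eta$ by (i), we
get
$$(1-|w|^2)|a(w)|\le K_1\eta .$$

By the Schwarz lemma and (ii), the ball $B(w)=\{\zeta:\rho(w,\zeta)\le3/4\}$
satisfies $\nu(B(w))\ge c$. Let $d\lambda=(1-|w|^2)^{-2}dm$ be the invariant
measure. Using the identity
$$1-\rho(z,w)^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-\overline wz|^2},$$
we find
\begin{align*}
\int_\D\frac{1-|z|^2}{|1-\overline wz|^2}\,|a(w)|\,dm(w)
&\le K_2\eta\int_\D\big(1-\rho(z,w)^2\big)\,\nu(B(w))\,d\lambda(w)\\
&\le K_3\eta\int_\D\big(1-\rho(z,\zeta)^2\big)\,d\nu(\zeta)\\
&\le 2K_3\eta .
\end{align*}
The second inequality follows from Fubini's theorem, because
$\lambda(B(\zeta))$ is a constant and $1-\rho(z,w)^2\le C(1-\rho(z,\zeta)^2)$
for $w\in B(\zeta)$. The third follows from $1-\rho^2\le2\log(1/\rho)$ and
(\ref{riesz}).

Lemma \ref{jones} now provides a solution $b_0$ on $\D$ with $|b_0|\le K\eta$.
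Let $\delta$ generate the group of deck transformations. The averages
$$b_N=\frac1N\sum_{i=0}^{N-1}b_0\circ\delta^i$$
are solutions with the same bound, and $|b_N\circ\delta-b_N|\le2K\eta/N$. The
differences $b_N-b_0$ are holomorphic and uniformly bounded. So a subsequence
of $(b_N)$ converges to a $\delta$-invariant solution, which descends to $S$.
Q.E.D.

\section{Closing a disc into an annulus}

We turn to the proof of Theorem \ref{closing}. After rescaling we may suppose
that $|u|\le1$. Fix $0<\eta<1$. We shall construct an annulus satisfying the
conclusions with $C\eta$ in place of $\varepsilon$.

\smallskip
{\it Step 1: choice of two cross-cuts.} Take $R_0$ such that
$\dist(u(z),X)<\eta$ for $|z|>R_0$, and such that $C(u,x)$ lies in the open
$\eta$-neighborhood of $X_\pm$ for $\pm x>R_0$. Consider the sequence given by
Lemma \ref{match}, and fix $k$ with $a_0R_k>R_0$. Choose a finite set
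$\Lambda\subset\HH\cap\{|z|>R_k/a_0\}$ such that every point of $X$ is within
$\eta$ of $u(\Lambda)$.

Next take $l$ much larger than $k$. We write $\varphi,g,c_j$ for the data with
index $k$, and $\tilde\varphi,\tilde g,\tilde c_j$ for the data with index $l$.
Put
$$V=\frac{\cos(\Im\varphi^{-1})}{\cos(1/8)},\qquad
\tilde V=\frac{\cos(\Im\tilde\varphi^{-1})}{\cos(1/8)}.$$
These are positive superharmonic functions on $\HH$. By (\ref{size}) and
(\ref{decay}), we can fix $l$ so large that $\Lambda\subset\{|z|<a_0R_l\}$ and
\begin{equation}\label{small}
V+\tilde V<1\quad\mbox{on }\
\varphi(\{1/4<y<1\})\cup\tilde\varphi(\{-1<y<-1/4\}).
\end{equation}

Let $F=\varphi(\{y\ge0\})\cap\tilde\varphi(\{y\le0\})$ be the part of $\HH$
between the two semicircles, the semicircles included. By (\ref{size}), $F$
lies in $\{|z|>R_0\}$. It contains $\Lambda$ and the two disjoint collars
$\varphi(\{0\le y\le1\})$ and $\tilde\varphi(\{-1\le y\le0\})$. Its closure meets
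$\R$ in two compact intervals $J_-\subset(-\infty,-R_0)$ and
$J_+\subset(R_0,\infty)$.

\smallskip
{\it Step 2: gluing the surface.} Since $c_{j+1}-c_j$ and
$\tilde c_{j+1}-\tilde c_j$ exceed $2L+4$, there is an increasing
diffeomorphism $\psi$ of $\R$ with
$$\psi(c_j+t)=\tilde c_j+t\qquad\mbox{for }|t|\le L+2,\quad j=1,\dots,q.$$
Set $\Psi(t+iy)=\psi(t)+iy$. Let $S$ be the quotient of $F$ obtained by
identifying $\varphi(t)$ with $\tilde\varphi(\psi(t))$, and let $\varpi:F\to S$
be the projection. The formula
$$\Phi(s)=\begin{cases}\varpi(\varphi(s)),& 0\le y<1,\\
\varpi(\tilde\varphi(\Psi(s))),& -1<y\le0\end{cases}$$
defines a chart $\Phi:P_1\to S$ around the seam. Together with the interior of
$F$, it makes $S$ a smooth oriented surface. This surface is an open cylinder,
and its two ends correspond to $J_-$ and $J_+$.

On $S\setminus\Phi(\{|y|\le1/10\})$ we keep the conformal structure of $\HH$. In
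the chart $\Phi$ we use the conformal structure of the metric
$$\vartheta(y)\,|ds|^2+(1-\vartheta(y))\,|d\Psi|^2,$$
where $\vartheta:\R\to[0,1]$ is smooth, equal to $1$ for $y\ge1/10$ and to $0$
for $y\le-1/10$. The two structures agree where both are defined, and
isothermal coordinates make $S$ a Riemann surface. On each rectangle
$$B_j=\{|t-c_j|<L+2,\ |y|<1\}$$
the map $\Psi$ is a translation, so $\Phi$ is holomorphic there.

\smallskip
{\it Step 3: gluing the map.} Put $p_0=g(c_1-L)$ and $p_j=g(c_j+L)$ for
$j=1,\dots,q$. Let $D_0,\dots,D_q$ be the components in Lemma \ref{match}(i) for
the index $k$, numbered from left to right. Let $\tilde D_0,\dots,\tilde D_q$ be
those for the index $l$. Parts (i) and (ii) of that lemma give
\begin{equation}\label{constants}
|g-p_j|\le\eta\ \mbox{ on }D_j,\qquad
|\tilde g-p_j|\le2\eta\ \mbox{ on }\tilde D_j .
\end{equation}
Choose a smooth function $\beta:\R\to[0,1]$ with $|\beta'|\le2$, equal to $1$ on
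the intervals $[c_j-L,c_j+L]$ and to $0$ outside the intervals
$(c_j-L-1,c_j+L+1)$. Define a smooth map $h$ on $P_1$ by
$$h=\beta(t)\,g+(1-\beta(t))\,p_j\ \mbox{ on }D_j,\qquad
h=g\ \mbox{ elsewhere},$$
and put $\tilde h=h\circ\Psi^{-1}$.

By (\ref{constants}) we have $|h-g|\le\eta$ and
$|\partial h/\partial\overline s|\le\eta$. For $|t|\le L+1$ we have
$\tilde h(\tilde c_j+s)=h(c_j+s)$. Outside these $q$ rectangles, $\tilde h$
equals the constant $p_i$ on each $\tilde D_i$. Therefore Lemma
\ref{match}(ii) and (\ref{constants}) yield
$$|\tilde h-\tilde g|\le2\eta,\qquad
|\partial\tilde h/\partial\overline s|\le\eta .$$
The derivative of $\psi$ does not enter these estimates.

Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ for $|y|\le3/8$ and to $0$
for $|y|\ge1/2$. Define $U$ on the two collars by
\begin{align*}
U\circ\varphi&=g+\chi(y)(h-g),& 0&\le y<1,\\
U\circ\tilde\varphi&=\tilde g+\chi(y)(\tilde h-\tilde g),& -1&<y\le0,
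\end{align*}
and put $U=u$ on the rest of $F$. Then $U$ descends to a smooth map on $S$,
which equals $h$ in the chart $\Phi$ for $|y|\le3/8$. We have
\begin{equation}\label{error}
|U-u|\le2\eta\ \mbox{ on }F,\qquad
\Big|\frac{\partial(U\circ\varphi)}{\partial\overline s}\Big|\le C\eta,\qquad
\Big|\frac{\partial(U\circ\tilde\varphi)}{\partial\overline s}\Big|\le C\eta .
\end{equation}

Let $\alpha=\overline\partial U$, computed with the complex structure of $S$.
Outside $\Phi(\{|y|\le1/2\})$ the map $U$ is holomorphic. It is locally constant
at the points $\Phi(s)$ with $|y|<3/8$ and $|t-c_j|>L+1$ for all $j$. So every
point $\Phi(s_0)$, $s_0=t_0+iy_0$, of the support of $\alpha$ is of one of the
following two kinds:
\begin{itemize}
\item[(a)] $3/8\le|y_0|\le1/2$;
\item[(b)] $|y_0|\le3/8$ and $|t_0-c_j|\le L+1$ for some $j$.
\end{itemize}

\smallskip
{\it Step 4: correcting the map.} Consider $W=\min(1,V+\tilde V)$ on $F$. This
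function equals $1$ on the parts of both collars where $|y|\le1/8$, so it
descends to $S$. It is superharmonic on $S$, because it is constant near
$\Phi(\{|y|\le1/10\})$ and the conformal structure has not been changed
elsewhere. By (\ref{small}),
\begin{equation}\label{mass}
\Delta(W\circ\varphi)\le\Delta(V\circ\varphi)\le-\cos 1\le-1/2
\qquad\mbox{for }1/4<y<1 .
\end{equation}
The same bound holds for $W\circ\tilde\varphi$ when $-1<y<-1/4$. Thus a disc of
radius $1/16$ in either of these two strips has Riesz mass at least $2^{-10}$.

We check the assumptions of Proposition \ref{dbar}. At a point of kind (a), let
$\iota$ parametrize the disc of radius $1/8$ centered at this point, in the
coordinate $\varphi$ if $y_0>0$ and in the coordinate $\tilde\varphi$ if
$y_0<0$. This disc lies in one of the two strips just considered.

At a point of kind (b), put $\iota(\zeta)=\Phi(s_0+\zeta/2)$. This map is
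holomorphic because $s_0+\frac12\D\subset B_j$. The disc $s_0+\frac38\D$
contains the disc of radius $1/16$ centered at $s_0\pm5i/16$. For a suitable
choice of sign, the latter lies in $\{1/4<|y|<1\}$. Since $\Psi$ is a
translation on $B_j$, the estimates (\ref{error}) and (\ref{mass}) remain valid
there in the coordinate $\Phi$.

In both cases assumption (i) of Proposition \ref{dbar} holds with $C\eta$ in
place of $\eta$, and assumption (ii) holds with $c=2^{-10}$. We obtain $b$ with
$\overline\partial b=\alpha$ and $|b|\le C\eta$. The map $f=U-b$ is holomorphic
on $S$ and satisfies
\begin{equation}\label{approx}
|f\circ\varpi-u|\le C\eta\qquad\mbox{on }F .
\end{equation}

\smallskip
{\it Step 5: passing to a compact annulus.} By the uniformization theorem, $S$
is biholomorphic to a domain $\{r'<|\zeta|<r''\}$ with $0\le r'<r''\le\infty$.
By the choice of $R_0$ and the compactness of $J_\pm$, we have
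$\dist(u(z),X_\pm)<\eta$ for all $z\in F$ close enough to $J_\pm$. So
(\ref{approx}) gives $\dist(f,X_\pm)\le C\eta$ near the corresponding end of $S$.

Take a compact round annulus $A\subset S$ which contains $\varpi(\Lambda)$ and
whose boundary circles lie in these neighborhoods of the ends. Then (ii) holds.
By (\ref{approx}), every point of $f(A)$ is within $C\eta$ of $X$. Since
$\varpi(\Lambda)\subset A$, every point of $X$ is within $C\eta$ of $f(A)$. This
proves (i), and Theorem \ref{closing} follows. Q.E.D.

\section{Annuli near totally real manifolds}

\subsection{Proof of Theorem \ref{main}.}
We use the following result of Alexander \cite{al1}; see also
\cite[Theorem 2.1]{sh-su2}.

\begin{theorem}\label{alex}
Let $M$ be as in Theorem \ref{main}. There is a non-constant bounded
holomorphic map $v:\D\to\C^n$ which extends smoothly to
$\overline\D\setminus\{1\}$ and maps $\partial\D\setminus\{1\}$ into $M$.
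\end{theorem}

Composing $v$ with a M\"obius map from $\HH$ to $\D$ which sends $\infty$ to
$1$, we get a bounded holomorphic map $u$ on $\HH$ with $X_-\cup X_+\subset M$.
Let $\Omega$ be a neighborhood of $M$.

{\it Case 1: $X\not\subset M$.} Fix $p\in X\setminus M$. Choose $\varepsilon$
such that $\Omega$ contains the $2\varepsilon$-neighborhood of $M$. The annulus
given by Theorem \ref{closing} passes within $\varepsilon$ of $p$, and its
boundary is within $\varepsilon$ of $M$. A translation by a vector of length
less than $\varepsilon$ gives the required annulus.

{\it Case 2: $X\subset M$.} Then $\dist(v(w),M)\to0$ as $|w|\to1$. A totally
real manifold contains no non-constant holomorphic disc, so
$p=v(w_0)\notin M$ for some $w_0\in\D$. Choose $r\in(|w_0|,1)$ with
$v(\{|w|=r\})\subset\Omega$. The function $\zeta+1/\zeta$ maps
$A=\{1/2\le|\zeta|\le2\}$ onto a closed elliptic region and both boundary
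circles onto its boundary. A conformal map of this region onto $\{|w|\le r\}$
extends holomorphically across the boundary. The composition of these two maps
with $v$ is the required annulus.

In both cases $p$ does not depend on $\Omega$. Q.E.D.

\medskip
For the boundary of a thin tube around $M$ one gets surfaces which are attached
exactly, and from the outside.

\begin{corollary}\label{tube}
Let $M$ and $p$ be as in Theorem \ref{main}. Let $\Omega$ be a bounded open
neighborhood of $M$ with smooth boundary such that $p\notin\overline\Omega$.
Then there are a compact planar Riemann surface $\Sigma$ with smooth boundary
and a holomorphic map $\Sigma\to\C^n$ which sends $\partial\Sigma$ into
$\partial\Omega$ and the interior of $\Sigma$ into
$\C^n\setminus\overline\Omega$.
\end{corollary}

\noindent{\it Proof.} Take $f$ from Theorem \ref{main}. By Sard's theorem, an
arbitrarily small translation makes $f$ transverse to $\partial\Omega$. Its
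boundary stays in $\Omega$, and its image still leaves $\overline\Omega$. Let
$\Sigma$ be a component of $f^{-1}(\C^n\setminus\Omega)$. Q.E.D.

\subsection{Discs do not suffice.}
Alexander \cite{al2} found totally real tori without attached holomorphic
discs; see also \cite{du-ga}. We check that for a torus of this kind the
obstruction persists near the torus. The winding number argument in the first
half of the proof comes from these papers.

Let $\gamma(t)=2+\cos t+i\sin2t$. This is an immersed figure eight which avoids
$0$. It has winding numbers $1$ and $-1$ about the points of its two lobes, and
its only double point is $\gamma(\pi/2)=\gamma(3\pi/2)$. Put
$$T=\{(z,w)\in\C^2:\ zw=\gamma(t),\ |z|=e^{\sin t}\mbox{ for some }t\in\R\}.$$
Since $\sin(\pi/2)\ne\sin(3\pi/2)$, this is an embedded torus. In the
coordinates $(zw,z)$ its tangent plane is spanned by vectors of the form
$(\gamma'(t),*)$ and $(0,iz)$, so $T$ is totally real.

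\begin{proposition}\label{nodiscs}
Let $f_k:\overline\D\to\C^2$ be continuous maps, holomorphic in $\D$. If
$\dist(f_k,T)\to0$ uniformly on $\partial\D$, then $\dist(f_k,T)\to0$ uniformly
on $\overline\D$.
\end{proposition}

\noindent{\it Proof.} Write $f_k=(z_k,w_k)$ and $h_k=z_kw_k$, and take $k$ large.
The nearest point projection onto $T$ gives continuous maps
$t_k:\partial\D\to\R/2\pi\Z$ and numbers $\varepsilon_k\to0$ such that
$$|h_k-\gamma(t_k)|\le\varepsilon_k,\qquad
\big|\log|z_k|-\sin t_k\big|\le\varepsilon_k\qquad\mbox{on }\partial\D .$$
Suppose that $\dist(\xi,\gamma(\R))>\varepsilon_k$. The number of solutions of
$h_k=\xi$ is then the degree of $t_k$ multiplied by the winding number of
$\gamma$ about $\xi$. This number is non-negative for both lobes, so the degree
is zero. Hence $t_k$ lifts to a real function, and $h_k(\overline\D)$ lies
within $\varepsilon_k$ of $\gamma(\R)$. In particular $z_k$ has no zeros. Since
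$\gamma$ is entire and $\gamma'\ne0$ on $\R$, we can write $h_k=\gamma(\tau_k)$
on $\partial\D$, where $\tau_k$ is a continuous complex function and
$\tau_k-t_k\to0$ uniformly.

Let $N$ be a thin open neighborhood of $\gamma(\R)$ which retracts onto it by
deformation, and identify the universal cover of $N$ with $\D$. The preimage of
$\gamma(\R)$ in the cover is a tree. A lift $\hat\gamma$ of $\gamma$ is a locally
injective path in this tree, so it is injective. It is also periodic up to a
deck transformation. Therefore it extends to an injective holomorphic map on a
thin strip $P_\sigma$.

Lift $h_k$ to a map $\hat h_k$ which equals $\hat\gamma(\tau_k)$ on
$\partial\D$. The loop $\hat h_k|_{\partial\D}$ lies in the simply connected
domain $\hat\gamma(P_\sigma)$. By the argument principle, so does
$\hat h_k(\D)$. Thus $\tau_k$ extends holomorphically to $\D$, with
$h_k=\gamma(\tau_k)$. The harmonic functions $\Im\tau_k$ and
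$\log|z_k|-\Re\sin\tau_k$ tend to $0$ uniformly on $\partial\D$, and hence on
$\overline\D$. So $f_k$ satisfies the equations of $T$, with $t=\Re\tau_k$, up
to errors which tend uniformly to $0$. Q.E.D.

\section{Concluding remarks}

We finish by placing Theorems \ref{main} and \ref{closing} among earlier
results.

{\bf 0.} M.~Gromov \cite{gr} proved that a closed Lagrangian submanifold of
$\C^n$ carries the boundary of a non-constant holomorphic disc. For a totally
real manifold the area bound in his argument is lost, and what remains of the
method is Theorem \ref{alex}. The examples of \cite{al2} show that the singular
point in that theorem cannot be avoided. They do carry holomorphic annuli.
Theorem \ref{closing} shows that annuli arise from every singular point of this
kind, provided an arbitrarily small error is allowed on the boundary.

{\bf 1.} The closest result known to us is that of J.~Duval and D.~Gayet
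\cite{du-ga}. They consider a totally real torus which is unknotted in the unit
sphere of $\C^2$. They prove that either it is filled by holomorphic discs, or
its rational hull contains an attached annulus or a pair of attached discs.
Their conclusion is stronger than ours, since the boundaries lie on the torus.
Their proof uses the filling theorem of E.~Bedford and W.~Klingenberg
\cite{be-kl}, and so it requires complex dimension two and a pseudoconvex
hypersurface containing the torus. Theorem \ref{main} has no restriction on the
dimension, the topology or the position of $M$. As far as we know, its
conclusion was not available for general totally real tori in $\C^2$.

{\bf 2.} By the maximum principle, the point $p$ of Theorem \ref{main} belongs
to the polynomial hull of $M$. E.~Poletsky \cite{po} showed that every point of
a polynomial hull is the center of discs whose boundary is near the given set
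outside a subset of small measure. Proposition \ref{nodiscs} shows that for
discs this exceptional subset is necessary, even for a real analytic totally
real torus. Passing to annuli removes it for some points of the hull. We make
no claim about the other points.

{\bf 3.} For $n=1$, Theorem \ref{closing} and the argument principle show that a
component of $\C\setminus(X_-\cup X_+)$ which meets $X$ is contained in $X$.
This is the classical theorem of Iversen for bounded functions, see
\cite{co-lo}. Theorem \ref{closing} may thus be regarded as a form of Iversen's
theorem for vector-valued maps.

{\bf 4.} The proof of Theorem \ref{main} applies to any compact set which
carries a bounded disc as in Theorem \ref{alex} not contained in the set. Discs
of this type are constructed for more general real manifolds by R.~Shafikov and
A.~Sukhov \cite{sh-su1,sh-su2}. On the other hand, our construction gives no
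bound on the area or the modulus of the annuli as $\Omega$ shrinks to $M$. For
this reason we cannot pass to a limit and obtain a Riemann surface with
boundary on $M$ itself.

\end{document}
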